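\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{con}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tup}[1]{\underline{#1}}
\newcommand{\ax}{\langle\tup X\rangle}
\newcommand{\axyz}{\langle\tup X,\tup Y,\tup Z\rangle}
\newcommand{\PP}[1]{(\mathrm P_{#1})}
\newcommand{\mato}{\left(\begin{smallmatrix}}
\newcommand{\matc}{\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

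\begin{document}
\title[Connes' embedding conjecture over the reals]{The real algebraic form of
Connes' embedding conjecture: a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgdorf, Dykema, Klep and Schweighofer, and also Ozawa, proved that Connes'
embedding conjecture (CEC), its real version (RCEC) and a statement about real
trace positive polynomials are equivalent. Their route from the polynomial
statement to CEC passes through real von Neumann algebras. In this note that
step is replaced by one substitution of polynomials, based on the fact that the
three Pauli matrices have product $\ii$. The real and complex polynomial
statements thus turn out to be equivalent for elementary algebraic reasons.
A complete proof of the three-way equivalence is included.
\end{abstract}

\maketitle

\section{Introduction and earlier proofs}

The following assertion goes back to a 1976 paper of Alain Connes
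\cite[Section~V]{connes}.

\begin{con}[CEC]
Let $\cR$ be the hyperfinite II$_1$-factor. For each free ultrafilter $\om$ on
$\N$, every II$_1$-factor with separable predual admits an embedding into
$\cR^\om$.
\end{con}

Here an embedding is a unital trace preserving $*$-homomorphism. We write $\tau$
for the tracial state of a finite factor and $\tr$ for the normalized trace of
a matrix.

Klep and Schweighofer \cite{KS} translated CEC into the language of polynomials.
Let $\kk$ be $\R$ or $\C$, and let $\kk\ax$ be the free unital $*$-algebra over
$\kk$ on self-adjoint variables $\tup X=(X_1,\dots,X_n)$. The quadratic module
$M_\kk$ consists of the finite sums of terms
\[
u^*qu,\qquad u\in\kk\ax,\quad q\in\{1,\,1-X_1^2,\dots,1-X_n^2\}.
\]
Let $Q_\kk$ be the convex cone of polynomials that are cyclically equivalent to
an element of $M_\kk$, that is, differ from one by a sum of commutators in
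$\kk\ax$. We use the same symbols for any finite set of variables. Consider the
statement
\begin{itemize}
\item[$\PP\kk$] For every $n$ and every $f=f^*\in\kk\ax$: if $\tr f(\tup A)\ge0$
for all $s\in\N$ and all tuples $\tup A$ of self-adjoint contractions in
$\kk^{s\times s}$, then $f+\ep\in Q_\kk$ for all $\ep>0$.
\end{itemize}

\begin{thm}[Klep, Schweighofer \cite{KS}]\label{thm:complex}
{\rm CEC} is equivalent to $\PP\C$.
\end{thm}

Our subject is the counterpart of this theorem over the reals.

\begin{thm}[Burgdorf, Dykema, Klep, Schweighofer \cite{BDKS}; Ozawa \cite{Oz}]
\label{thm:real}
{\rm CEC} is equivalent to $\PP\R$.
\end{thm}

The difficult implication is $\PP\R\Rightarrow{}$CEC. Real symmetric polynomials
see only the real parts of moments, whereas the trace of a product of three
self-adjoint matrices need not be real. This is where the original argument of
\cite{KS} broke down, as was shown in \cite{BDKS} by the example
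$\ii(X_1X_2X_3-X_3X_2X_1)$.

Both published proofs first establish a real version of the criterion for
embeddability by moments, and deduce from $\PP\R$ that a suitable real von
Neumann algebra embeds into a real ultrapower. In \cite{BDKS} this requires
showing that real II$_1$-factors are generated by symmetric elements. Ozawa's
proof \cite[Section~10]{Oz}, the shortest that we know of, develops the theory
over both fields. It then regards a complex algebra $\mathcal M$ as a real one,
complexifies to obtain $\mathcal M\oplus\mathcal M^{\mathrm{op}}$, and passes to
a direct summand.

We prove $\PP\R\Rightarrow\PP\C$ directly. From a complex polynomial $f$ we write
down a real polynomial $h$, and a certificate for $h$ becomes a certificate for
$f$ when some of the variables are replaced by matrices. Only polynomials and
finite matrices occur. No real moment criterion or generation theorem is needed,
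and real factors appear only in Section~\ref{sec:main}, where RCEC is added to
the list of equivalent statements. To keep the note self-contained, the usual
proof of Theorem~\ref{thm:complex} is recalled in an appendix.

The contribution of this note is Lemma~\ref{lem:sub} and its use in
Proposition~\ref{prop:RC}. The other implications follow \cite{KS,BDKS,Oz}, as
indicated where they occur. Pairing a polynomial with its conjugate is modeled
on the pairing of an algebra with its opposite in \cite{BDKS,Oz}. That three
Pauli matrices keep track of complex conjugation is familiar from quantum
self-testing; see \cite{MM,Ka}. CEC is now known to be false \cite{JNVWY}, and
Wang and Zhi \cite{WZ} have given explicit counterexamples to $\PP\R$. These much
deeper results are not used here.

\section{Real and complex trace positive polynomials}\label{sec:poly}

Call a self-adjoint polynomial \emph{trace positive} if its trace is nonnegative
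at all tuples of complex self-adjoint contraction matrices. Let $\bar g$ be
obtained from a polynomial $g$ by conjugating the coefficients and leaving the
words unchanged. The map $g\mapsto\bar g$ is multiplicative and commutes with
$*$. With entrywise conjugation of matrices we have
\[
\bar g(\bar A_1,\dots,\bar A_n)=\overline{g(A_1,\dots,A_n)}.
\]
So for $g=g^*$, the traces of $g$ and $\bar g$ take the same set of values on
self-adjoint contraction matrices.

We introduce further self-adjoint variables $\tup Y=(Y_1,\dots,Y_n)$ and
$\tup Z=(Z_1,Z_2,Z_3)$, and put $J=Z_1Z_2Z_3$.

\begin{lemma}\label{lem:sub}
Let $f=f^*\in\C\ax$ be trace positive. Then there is a trace positive
$h=h^*\in\R\axyz$ such that
\[
\pi(h)=\pi\bigl(f(\tup X)+\bar f(\tup Y)\bigr)
\]
for every unital $*$-homomorphism $\pi$ from $\C\axyz$ to a complex $*$-algebra
with $\pi(J)=\ii$.
\end{lemma}

\begin{proof}
Define
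\[
p=\frac{1-\ii J}2,\qquad
S_j=p^*X_j\,p+\bar p^{\,*}Y_j\,\bar p,\qquad
g=f(S_1,\dots,S_n),\qquad h=g+\bar g .
\]
The $S_j$, $g$ and $h$ are self-adjoint, and $h$ has real coefficients. When
self-adjoint contraction matrices are substituted for all the variables, $J$
becomes a contraction, so that
\[
\pm S_j\le p^*p+\bar p^{\,*}\bar p=\frac{1+J^*J}2\le1 .
\]
Thus the $S_j$ become self-adjoint contractions. It follows that $g$ is trace
positive, and hence so are $\bar g$ and $h$.

If $\pi(J)=\ii$, then $\pi(p)=1$ and $\pi(\bar p)=0$. Therefore
$\pi(S_j)=\pi(X_j)$ and $\pi(\bar S_j)=\pi(Y_j)$. Since
$\bar g=\bar f(\bar S_1,\dots,\bar S_n)$, the formula for $\pi(h)$ follows.
\end{proof}

\begin{prop}\label{prop:RC}
The statements $\PP\R$ and $\PP\C$ are equivalent.
\end{prop}

\begin{proof}
Assume $\PP\R$. Let $f=f^*\in\C\ax$ be trace positive and let $\ep>0$.
Nonnegative constants lie in $Q_\C$, so after subtracting one from $f$ we may
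assume that the infimum of $\tr f$ over self-adjoint contraction matrices of all
sizes is $0$. The same then holds for $\bar f$. Choose self-adjoint contractions
$B_1,\dots,B_n\in\C^{s\times s}$ with $\tr\bar f(\tup B)\le\ep$. Let $h$ be as in
Lemma~\ref{lem:sub}. By $\PP\R$ we have $h+\ep\in Q_\R$.

The Pauli matrices
\[
\sigma_1=\mato0&1\\1&0\matc,\qquad
\sigma_2=\mato0&-\ii\\ \ii&0\matc,\qquad
\sigma_3=\mato1&0\\0&-1\matc
\]
are self-adjoint unitaries with $\sigma_1\sigma_2\sigma_3=\ii$. Define a unital
$*$-homomorphism
\begin{gather*}
\pi:\C\axyz\to\C\ax\otimes\C^{s\times s}\otimes\C^{2\times2}
=\C\ax^{2s\times2s},\\
X_j\mapsto X_j\otimes1\otimes1,\qquad
Y_j\mapsto1\otimes B_j\otimes1,\qquad
Z_k\mapsto1\otimes1\otimes\sigma_k .
\end{gather*}
For $U\in\C\ax^{2s\times2s}$, let $T(U)\in\C\ax$ be the average of the diagonal
entries of $U$. By Lemma~\ref{lem:sub},
\begin{equation}\label{eq:T}
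T(\pi(h+\ep))=f+\tr\bar f(\tup B)+\ep .
\end{equation}

We check that $T\circ\pi$ maps $Q_\R$ into $Q_\C$. The images under $\pi$ of
$1-Y_j^2$ and $1-Z_k^2$ are constant positive semidefinite matrices, hence
hermitian squares. So every element of $\pi(Q_\R)$ is a sum of commutators
$[U,V]$ and of terms $U^*(qI)U$, where $q\in\{1,1-X_1^2,\dots,1-X_n^2\}$ and $I$
is the identity matrix. Both
\[
T([U,V])=\frac1{2s}\sum_{k,l}[U_{kl},V_{lk}]
\qquad\text{and}\qquad
T(U^*(qI)U)=\frac1{2s}\sum_{k,l}(U_{kl})^*q\,U_{kl}
\]
lie in $Q_\C$. Thus \eqref{eq:T} lies in $Q_\C$, and so does $f+2\ep$. This
proves $\PP\C$.

The converse is the routine direction, and we argue as in \cite[Section~3]{KS}.
The formula
\begin{equation}\label{eq:rho}
\rho(a+\ii b)=\begin{pmatrix}a&-b\\b&a\end{pmatrix},
\end{equation}
with $a,b$ real, defines a unital real-linear $*$-homomorphism
$\C^{s\times s}\to\R^{2s\times2s}$. It is contractive and satisfies
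$\tr\rho(x)=\re\tr x$. Let $f=f^*\in\R\ax$ satisfy the hypothesis of $\PP\R$.
For complex self-adjoint contraction matrices $A_j$ we get
\[
\tr f(A_1,\dots,A_n)=\tr f(\rho(A_1),\dots,\rho(A_n))\ge0 .
\]
So $\PP\C$ gives $f+\ep\in Q_\C$ for all $\ep>0$. Now take real parts of all
coefficients. For real polynomials $q,u,v,u',v'$, this turns
$(u+\ii v)^*q(u+\ii v)$ into $u^*qu+v^*qv$, and $[u+\ii v,u'+\ii v']$ into
$[u,u']+[v',v]$. Hence $f+\ep\in Q_\R$.
\end{proof}

\begin{rem}
The proof treats one polynomial at a time, so it keeps its content although
$\PP\R$ and $\PP\C$ are false. If $f$ is a counterexample to $\PP\C$ of degree
$d$ in $n$ variables, shifted so that the infimum of its trace is $0$, then $h$
is a counterexample to $\PP\R$ of degree at most $7d$ in $2n+3$ variables.
\end{rem}

\section{The real embedding conjecture and proof of the equivalences}
\label{sec:main}

To state RCEC we recall the standard notions; see \cite{ARU} or
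\cite[Section~2]{BDKS}. A \emph{real II$_1$-factor} is a weakly closed unital
real $*$-subalgebra $\cF_r$ of a II$_1$-factor $\cF$ such that
$\cF=\cF_r\oplus\ii\cF_r$ as a real vector space. It has separable predual
exactly when $\cF$ does. The trace of $\cF$ is real on $\cF_r$. Indeed,
$a+\ii b\mapsto\overline{\tau(a-\ii b)}$, for $a,b\in\cF_r$, is a tracial state
on $\cF$ and so equals $\tau$.

Realize $\cR$ as the weak closure of $\bigotimes_1^\infty\C^{2\times2}$. The real
hyperfinite II$_1$-factor $\cR_r\subseteq\cR$ is the weak closure of
$\bigotimes_1^\infty\R^{2\times2}$. We have $\cR=\cR_r\oplus\ii\cR_r$, and
splitting off the first tensor factor gives a trace preserving isomorphism
$\cR_r\cong\cR_r^{2\times2}$. The ultrapower $\cR_r^\om$ is the real subalgebra
of $\cR^\om$ formed by the classes of bounded sequences in $\cR_r$.

\begin{con}[RCEC]
For each free ultrafilter $\om$ on $\N$, every real II$_1$-factor with separable
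predual admits an embedding into $\cR_r^\om$.
\end{con}

We can now prove Theorem~\ref{thm:real} in the extended form given in
\cite{BDKS}.

\begin{thm}
Each of the following statements implies the other two:
\begin{enumerate}[{\rm(a)}]\itemsep0pt
\item {\rm CEC};
\item $\PP\R$;
\item {\rm RCEC}.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (a) and (b) follows from Proposition~\ref{prop:RC} and
Theorem~\ref{thm:complex}.

For (a)$\implies$(c) we use \eqref{eq:rho} again, as Ozawa does in \cite{Oz}.
Taken with $a,b\in\cR_r$, that formula defines a contractive unital real-linear
$*$-homomorphism $\rho:\cR\to\cR_r^{2\times2}\cong\cR_r$ with
$\tau\circ\rho=\re\tau$. In particular $\rho$ preserves the $2$-norm. Applied
termwise, it therefore induces a unital real-linear $*$-homomorphism
$\rho^\om:\cR^\om\to\cR_r^\om$ with $\tau\circ\rho^\om=\re\tau$. Given a real
II$_1$-factor $\cF_r$ with separable predual, (a) provides an embedding $\iota$
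of $\cF_r\oplus\ii\cF_r$ into $\cR^\om$. Since $\tau$ is real on $\cF_r$, the
restriction of $\rho^\om\circ\iota$ to $\cF_r$ is an embedding into $\cR_r^\om$.

For (c)$\implies$(a) we use the tensor product construction of \cite{BDKS}, in a
concrete form. Let $\cF$ be a II$_1$-factor on a separable Hilbert space $H$. On
the space $H\otimes\overline H$ of Hilbert--Schmidt operators, the left and right
multiplications by elements of $\cF$ generate the II$_1$-factor
$\cN=\cF\mathbin{\overline\otimes}\cF^{\mathrm{op}}$. It has separable predual
and contains $\cF$. Let $C$ be the conjugate-linear isometric involution
$\xi\mapsto\xi^*$ of this space. The map $x\mapsto CxC$ exchanges left
multiplication by $a$ with right multiplication by $a^*$, so it is a
conjugate-linear $*$-automorphism of $\cN$ of order two. Its fixed points form a
weakly closed real $*$-subalgebra $\cN_r$ with $\cN=\cN_r\oplus\ii\cN_r$, that
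is, a real II$_1$-factor. By (c) there is an embedding
$\cN_r\to\cR_r^\om\subseteq\cR^\om$. Its complex-linear extension embeds $\cN$,
and with it $\cF$, into $\cR^\om$.
\end{proof}

\appendix
\section{The complex theorem}

We recall the proof of Theorem~\ref{thm:complex}, following \cite[Section~3]{KS}
and \cite[Sections~9 and~10]{Oz}. It involves complex scalars only, and nothing
in it is new.

\begin{proof}[Proof that $\PP\C$ implies {\rm CEC}]
Let $\cF$ be a II$_1$-factor with separable predual, and let $A_1,A_2,\dots$ be
self-adjoint contractions generating it. Fix $k\in\N$. Let $V$ be the
finite-dimensional real space of self-adjoint complex polynomials of degree at
most $k$ in $X_1,\dots,X_k$. Let $K\subseteq V^*$ be the closure of the set of
functionals $f\mapsto\tr f(\tup B)$, where $\tup B$ runs through the tuples of
self-adjoint contraction matrices. Direct sums realize all rational convex
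combinations, so $K$ is convex.

The functional $f\mapsto\tau(f(A_1,\dots,A_k))$ belongs to $K$. Otherwise, by
separating it from $K$ and subtracting a constant, we would find a trace positive
$f\in V$ with $\tau(f(\tup A))<0$. This contradicts $\PP\C$, because
$\tau(g(\tup A))\ge0$ for all $g\in Q_\C$.

Hence there are self-adjoint contraction matrices $B_1^{(k)},\dots,B_k^{(k)}$
whose moments of order at most $k$ are within $1/k$ of those of $A_1,\dots,A_k$.
Regard them as elements of a unital matrix subalgebra of $\cR$, and put
$B_j^{(k)}=0$ for $j>k$. For any free $\om$, the classes $B_j\in\cR^\om$ of the
sequences $(B_j^{(k)})_k$ have the same joint moments as the $A_j$. By uniqueness
of the GNS representation, $A_j\mapsto B_j$ extends to an embedding of $\cF$.
\end{proof}

\begin{proof}[Proof that {\rm CEC} implies $\PP\C$]
Let $W$ be the real space of self-adjoint elements of $\C\ax$. Suppose that
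$f\in W$ and $f+\ep\notin Q_\C$ for some $\ep>0$. We show that $f$ is not trace
positive.

By induction on the length, the identity
\[
1-(X_jw)^*(X_jw)=(1-w^*w)+w^*(1-X_j^2)w
\]
gives $1-w^*w\in M_\C$ for every word $w$. So for $|\lambda|=1$,
\begin{equation}\label{eq:arch}
2+\lambda w+\bar\lambda w^*=(1+\lambda w)^*(1+\lambda w)+(1-w^*w)\in M_\C .
\end{equation}
Thus $1$ is an algebraic interior point of the cone $Q_\C\cap W$ in $W$. Let
$\Sigma$ be the set of linear functionals $L:W\to\R$ that are nonnegative on this
cone and have $L(1)=1$. By the Hahn--Banach separation theorem, some $L\in\Sigma$
has $L(f+\ep)\le0$. The set $\Sigma$ is convex, and by \eqref{eq:arch} it is
compact for pointwise convergence. By the Krein--Milman theorem it has an extreme
point $L$ with $L(f)<0$.

Extend $L$ complex-linearly to $\C\ax$. It is tracial, since
$\pm\ii[u,v]\in Q_\C\cap W$ for $u,v\in W$. As $L\ge0$ on $M_\C$, the GNS
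construction yields self-adjoint contractions $A_1,\dots,A_n$ on a separable
Hilbert space. They generate a von Neumann algebra $\mathcal M$ with a faithful
normal tracial state $\tau$ such that $\tau(g(\tup A))=L(g)$ for all $g$. A
nontrivial central projection would write $L$ as a proper convex combination of
two distinct elements of $\Sigma$, so $\mathcal M$ is a factor.

By CEC, the II$_1$-factor $\mathcal M\mathbin{\overline\otimes}\cR$ embeds into
$\cR^\om$. The images of the $A_j$ lift, by functional calculus, to sequences of
self-adjoint contractions in $\cR$. So $f$ has negative trace at some tuple of
self-adjoint contractions in $\cR$. By Kaplansky's density theorem, this tuple is
a $2$-norm limit of tuples of self-adjoint contractions in the matrix subalgebras
$\bigotimes_1^m\C^{2\times2}$. Hence $f$ has negative trace at one of those.
\end{proof}

\end{document}
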